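\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\boo}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}

\begin{document}
\title{A short proof that discrete geodesic local time converges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganguly and Zhang proved that the number of visits to the diagonal by the semi-infinite geodesic of Exponential last passage percolation converges, under KPZ scaling, to the geodesic local time of the directed landscape. We give a short proof of their theorem. The main step concerns a translation of the weights above one line by $o(n^{2/3})$. With high probability, and away from that line, the translation leaves the past of the geodesic exactly as it was and moves its future rigidly. This follows from the law of the iterated logarithm, applied at the maximum of a sum of two Brownian motions. Together with a fourth moment bound, also proved here, it gives the theorem. No estimate on the two-point function of the geodesic is needed, nor any stability result for general boundary data.
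\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The visits of a simple random walk to the origin, suitably normalized, converge to Brownian local time \cite{Kni}. This is finer than the invariance principle, since two paths can be uniformly close and still spend very different amounts of time on a given line. For the random walk, the Markov property supplies the missing information.

The same question arises for geodesics in planar random geometries of the Kardar--Parisi--Zhang (KPZ) class. In integrable last passage percolation (LPP), a geodesic of length $n$ wanders to distance $n^{2/3}$. After rescaling it converges to a geodesic of the directed landscape \cite{DOV,DV}. Ganguly and Zhang constructed a local time for the limiting geodesic in \cite{GZa}, and showed in \cite{GZb} that it is the limit of the discrete local times. In place of the Markov property they used coalescence, the tendency of geodesics to merge. The purpose of this article is to give a simpler proof of that convergence. We begin with the two models.

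\subsection{Directed landscape}
The directed landscape $\cL(x,s;y,t)$ of \cite{DOV} is a random continuous function of $x,y\in\R$ and $s<t$, which plays the role of a passage time from $(x,s)$ to $(y,t)$. A continuous path $\pi$ is a geodesic if $\cL$ is additive along it:
\[
\cL(\pi(r),r;\pi(t),t)=\cL(\pi(r),r;\pi(s),s)+\cL(\pi(s),s;\pi(t),t),\qquad r<s<t.
\]
Almost surely there is exactly one geodesic $\pi:[0,\infty)\to\R$ with $\pi(0)=0$ and $\pi(t)/t\to0$; see \cite{GZa,RV,BSS}. From now on $\pi$ denotes this path.

\subsection{Pre-limiting model: Exponential LPP}
Let $\{\omega_p\}_{p\in\Z^2}$ be independent exponential variables of mean one. The weight of an up/right path is the sum of $\omega_p$ over its vertices. For $p\preceq q$ in the coordinatewise order, $T_{p,q}$ is the largest weight of an up/right path from $p$ to $q$. The almost surely unique maximizer is the geodesic $\Gamma_{p,q}$.

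Almost surely each $p$ is the starting point of a unique semi-infinite geodesic $\Gamma_p$ with asymptotic direction $(1,1)$, and any two of these paths eventually merge \cite{FP,Cou,Sep}. We write $\boo=(0,0)$, and describe $\Gamma_\boo$ by the integers $X(i)$, $i\ge0$, for which
\[
(i+X(i),\,i-X(i))\in\Gamma_\boo .
\]
Put $\sigma_n=(2n)^{2/3}$, and let $\pi^{(n)}$ be the piecewise linear function with $\pi^{(n)}(i/n)=X(i)/\sigma_n$. Then $\pi^{(n)}$ converges weakly to $\pi$ (Theorem \ref{thm:geo}).

\subsection{Main result}
For $w>0$ and $h\ge0$ let $L_w(h)=\int_0^h\one[|\pi(t)|\le w]\,dt$. The geodesic local time is defined by the following result.

\begin{prop}[{\cite[Propositions 2.4 and 7.4]{GZa}}]\label{prop:L}
Almost surely, the limit $L(h)=\lim_{w\to0}(2w)^{-1}L_w(h)$ exists and is finite for all $h\ge0$. For some constants $C,c>0$ and all $0\le g<h$ and $M>0$, we have $\PP[L(h)-L(g)>M(h-g)^{1/3}]\le Ce^{-cM}$.
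\end{prop}

The function $L$ is non-decreasing, so the tail bound and a union bound over a fine mesh show that it is almost surely continuous. We make no other use of the tail bound. The discrete local time is
\[
L^{(n)}(h)=2^{2/3}n^{-1/3}\,\big|\{0\le i\le hn:(i,i)\in\Gamma_\boo\}\big|.
\]
Note that $L^{(n)}$ is a function of $\pi^{(n)}$, and $L$ is a function of $\pi$.

\begin{theorem}[{\cite[Theorem 1.2]{GZb}}]\label{thm:main}
In the topology of uniform convergence on compact sets, $L^{(n)}$ converges weakly to $L$ as $n\to\infty$.
\end{theorem}

We prove, more precisely, that the convergence holds in probability under any coupling in which $\pi^{(n)}\to\pi$ locally uniformly almost surely.

The only earlier proof that we know of is that of \cite{GZb}, and we keep two of its ideas. One is to compare the local times on nearby lines in $L^2$. The other is to make this comparison by translating the weights above a line. In \cite{GZb} the comparison is made pointwise, for the probability that $\Gamma_\boo$ contains two given vertices. This means working inside an event of probability of order $n^{-4/3}$. It leads to regularity events for passage time profiles, and to a stability theorem that is uniform over a class of boundary data. That theorem in turn needs a twin peaks estimate and an FKG argument against close but disjoint geodesics. The proof below has none of these steps. It uses no result of \cite{GZb}, and each of its inputs is used there too, in the same or a stronger form.

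\subsection{Idea of proof}\label{sec:iop}
The time that $\Gamma_\boo$ spends in a strip of width $wn^{2/3}$ converges because the geodesic does. So it is enough to show that two lines at distance $k=o(n^{2/3})$ receive nearly the same number of visits. Split time into $N$ blocks, and let $D_j$ be the difference between the two counts in block $j$. We show that $D_j$ and $D_l$ are asymptotically orthogonal when $|j-l|\ge2$. A fourth moment bound disposes of the other pairs.

For the orthogonality, cut the plane along a line between the two blocks, and translate the weights above it by $k$. The new geodesic has the same law as the old one. We claim that with high probability it equals the old one in block $j$, and equals its translate in block $l$. Then $D_j$ is unchanged, while the count on one line in block $l$ has become the count on the other.

The claim is the main point, since it asserts equality of lattice paths and not just closeness. The geodesic crosses the cut at the maximizer of $F+G$, where $F$ is a passage time profile that depends on the past and $G$ is a Busemann function that depends on the future. The translation moves this maximizer by $o(n^{2/3})$. Away from the cut, this has no effect unless the maximizer passes a \emph{switch point}, at which geodesics from neighbouring vertices of the cut take different routes. By \cite{BHS} there are $O(1)$ switch points in a window of size $n^{2/3}$. Each is determined by one side of the cut, and so is independent of either $F$ or $G$. In the limit, one of the two profiles therefore obeys the usual law of the iterated logarithm there. At the maximizer of $F+G$, neither of them does. Hence the maximizer stays away from the switch points.

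Some ingredients have precedents. We study the maximizer through the independent processes $F+G$ and $F-G$, a device taken from the description of the environment around a landscape geodesic by Dauvergne, Sarkar and Vir\'ag \cite{DSV}. The moment bound is known, from the appendix of \cite{GZb}, which follows Sarkar, Sly and Zhang \cite{SSZ}. We keep their induction on scales and the averaging over translates from \cite{BHS}. A stopping time argument, in the style of Khas'minskii's lemma \cite{Kha}, reduces that induction to one recursion for a median.

\subsection*{Organization of the remaining text}
Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:conv} derives Theorem \ref{thm:main} from the comparison of nearby lines (Proposition \ref{prop:cont}). Section \ref{sec:cont} derives that comparison from the effect of a translation (Proposition \ref{prop:shift}) and the moment bound (Lemma \ref{lem:mom}). These two are proved in Section \ref{sec:shift} and Appendix \ref{sec:mom}.

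\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\ii ab=[a,b]\cap\Z$, let $|A|$ be the cardinality of a set $A$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. The letters $C,c$ stand for positive constants that may vary between occurrences.

We write $\pt xi=(i+x,i-x)$ for the vertex with \emph{position} $x$ at \emph{time} $i$, and $\LL_i=\{\pt xi:x\in\Z\}$. If an up/right path $\gamma$ meets $\LL_i$, we denote its position there by $\gamma(i)$. Thus $X(i)=\Gamma_\boo(i)$. A vertex $(u,v)$ is \emph{below} $\LL_i$ if $u+v<2i$.

\subsection{Properties of Exponential LPP}
By uniqueness, two geodesics with two common vertices agree between them, and two of the paths $\Gamma_p$ agree after any common vertex. Up/right paths cannot change order without meeting. This gives the \emph{ordering of geodesics}: if $\gamma\le\gamma'$ at two times, then $\gamma\le\gamma'$ at all times in between, and $\Gamma_{\pt xm}(i)$ is non-decreasing in $x$ for $i\ge m$.

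Given $m$, the Busemann function on $\LL_m$ is
\begin{equation}\label{eq:G}
G(x)=T_{\pt xm,q}-T_{\pt0m,q},\qquad q\in\Gamma_{\pt xm}\cap\Gamma_{\pt0m}.
\end{equation}
It does not depend on the choice of $q$, nor on the weights below $\LL_m$.

\begin{lemma}[{\cite{Sep}}]\label{lem:bus}
The function $G$ is a two-sided random walk. Each step is distributed as the difference of two independent exponential variables of mean $2$.
\end{lemma}

\begin{lemma}[{\cite[Proposition C.9]{BGZ}}]\label{lem:tf}
Let $r$ be large, $|x-y|\le r/2$ and $\phi>0$. With probability at least $1-Ce^{-c\phi^3}$, the geodesic from $\pt x0$ to $\pt yr$ stays within distance $\phi r^{2/3}$ of the straight segment with the same endpoints.
\end{lemma}

Let $\cH_{r,K}$ be the union of the geodesics from $\pt x0$ to $\pt y{3r}$ over all $|x|,|y|\le Kr^{2/3}$.

\begin{lemma}[{\cite[Theorem 3.10]{BHS}}]\label{lem:few}
For each $K>0$ there is $C_K$ such that $\E|\cH_{r,K}\cap\LL_i|\le C_K$ for all large $r$ and all $i\in\ii r{2r}$.
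\end{lemma}

The cited theorem is a tail bound. It concerns the geodesics between two segments of length $2n^{2/3}$ on $\LL_0$ and $\LL_n$, joined by a line whose slope is bounded away from $0$ and $\infty$. The number of their distinct restrictions to the middle third exceeds $M$ with probability at most $e^{-cM^{1/128}}$, for large $M<n^{0.01}$. These geodesics meet any $\LL_i$ in $O(n)$ vertices, so summing the tail gives a bounded mean when $\LL_i$ is in the middle third. Covering the two windows in $\cH_{r,K}$ by boundedly many such segments gives Lemma \ref{lem:few}.

\subsection{Scaling limits}
\begin{theorem}[{\cite[Proposition 5.1]{GZa}; see also \cite{DV,RV}}]\label{thm:geo}
The paths $\pi^{(n)}$ converge weakly to $\pi$, uniformly on compact sets.
\end{theorem}

In \cite{GZa} this is stated as Hausdorff convergence, up to any fixed height, of the image of $\Gamma_\boo$ under $\pt xi\mapsto(x/\sigma_n,(i-x)/n)$ to the graph of $\pi$. The form above follows because $\pi$ is continuous, and $(i-x)/n=i/n+o(1)$ when $x=O(n^{2/3})$.

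Call a random continuous function on $\R$ \emph{locally Brownian} if, on each compact interval, the law of its increments is absolutely continuous with respect to that of Brownian motion with variance $2$.

\begin{theorem}[{\cite[Theorem 3.8]{BGZ} and \cite[Proposition 4.1]{CH}}]\label{thm:airy}
As $m\to\infty$, the linearly interpolated functions $y\mapsto2^{-4/3}m^{-1/3}(T_{\boo,\pt{\sigma_my}m}-4m)$ converge weakly, uniformly on compact sets, to the parabolic Airy$_2$ process. This process is locally Brownian.
\end{theorem}

\section{Convergence to the local time}\label{sec:conv}

For $x\in\Z$ and a finite interval $I$ of non-negative integers, let
\[
Z_x(I)=|\{i\in I:X(i)=x\}|.
\]
The theorem rests on the following comparison.

\begin{prop}\label{prop:cont}
Along any sequence of integer pairs $(n,k)$ with $n\to\infty$ and $k/n^{2/3}\to0$,
\[
\|Z_k(\ii0n)-Z_0(\ii0n)\|_2=o(n^{1/3}).
\]
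\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:geo} and Skorokhod's representation, we may assume that $\pi^{(n)}\to\pi$ locally uniformly almost surely. Fix $h>0$ and put $I=\ii0{hn}$, so that $L^{(n)}(h)=n^{-1}\sigma_nZ_0(I)$. Average over nearby lines by setting
\[
A^{(n)}_w=\frac{\sigma_n}{n(2\lfloor w\sigma_n\rfloor+1)}\sum_{|k|\le w\sigma_n}Z_k(I).
\]
By the triangle inequality, $\|A^{(n)}_w-L^{(n)}(h)\|_2\le2^{2/3}n^{-1/3}\max_{|k|\le w\sigma_n}\|Z_k(I)-Z_0(I)\|_2$. Hence
\begin{equation}\label{eq:avg}
\lim_{w\to0}\limsup_{n\to\infty}\|A^{(n)}_w-L^{(n)}(h)\|_2=0,
\end{equation}
since otherwise a diagonal sequence would contradict Proposition \ref{prop:cont}.

For all but countably many $w>0$ we have $\int_0^h\PP[|\pi(t)|=w]\,dt=0$. For such $w$, bounded convergence gives, almost surely,
\[
A^{(n)}_w=\frac{1+o(1)}{2w}\int_0^h\one\big[|\pi^{(n)}(\lfloor nt\rfloor/n)|\le w\big]\,dt+o(1)\longrightarrow\frac{L_w(h)}{2w}.
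\]
Let $w\to0$ through these values. By \eqref{eq:avg} and Proposition \ref{prop:L}, $L^{(n)}(h)\to L(h)$ in probability. This is also clear for $h=0$.

Finally, fix $H>0$ and let $h_j=jH/N$ for $0\le j\le N$. As $L^{(n)}$ and $L$ are non-decreasing,
\[
\sup_{[0,H]}|L^{(n)}-L|\le\max_j|L^{(n)}(h_j)-L(h_j)|+\max_{j\ge1}\big(L(h_j)-L(h_{j-1})\big).
\]
Send $n\to\infty$ and then $N\to\infty$. Since $L$ is continuous, the left side tends to $0$ in probability.
\end{proof}

\section{Comparison of nearby lines}\label{sec:cont}

Given $m\in\N$ and $k\in\Z$, define a second field of weights by
\begin{equation}\label{eq:shift}
\omega'_p=\begin{cases}\omega_p&\text{if $p$ is below $\LL_m$},\\ \omega_{p-(k,-k)}&\text{otherwise}.\end{cases}
\end{equation}
It has the same law as $\omega$. Objects built from $\omega'$ carry a prime. Proposition \ref{prop:cont} follows from the next two statements.

\begin{prop}\label{prop:shift}
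Fix $\epsilon\in(0,1)$, and let $\cE$ be the event that
\[
X'(i)=X(i)\ \text{ for all }i\le(1-\epsilon)m,\qquad X'(i)=X(i)+k\ \text{ for all }i\ge(1+\epsilon)m.
\]
Then $\PP[\cE]\to1$ along any sequence of pairs $(m,k)$ with $m\to\infty$ and $k/m^{2/3}\to0$.
\end{prop}

\begin{lemma}\label{lem:mom}
There is a constant $C$ such that $\|Z_x(I)\|_4\le C|I|^{1/3}$ for all $x$ and $I$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Fix $N$, and split $\ii0n$ into consecutive intervals $I_1,\dots,I_N$, each of size $n/N+O(1)$. With $D_j=Z_k(I_j)-Z_0(I_j)$, we must bound $\sum_{j,l}\E[D_jD_l]$.

\medskip\noindent\textbf{Part 1: separated blocks.}
Suppose that $l\ge j+2$. Apply Proposition \ref{prop:shift} with $\epsilon=1/(4N)$ and with $m$ the midpoint of $I_{j+1}$, rounded to an integer. For large $n$, the interval $I_j$ lies before time $(1-\epsilon)m$ and $I_l$ lies after time $(1+\epsilon)m$. So on $\cE$ we have $D'_j=D_j$ and $Z'_k(I_l)=Z_0(I_l)$. Since $X'$ and $X$ have the same law,
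\[
\E[D_jD_l]=\E[D_jZ_k(I_l)]-\E[D_jZ_0(I_l)]=\E\big[D'_jZ'_k(I_l)-D_jZ_0(I_l)\big].
\]
The last integrand vanishes on $\cE$, and by Lemma \ref{lem:mom} its $L^2$ norm is at most $Cn^{2/3}$. Therefore
\[
|\E[D_jD_l]|\le Cn^{2/3}\PP[\cE^c]^{1/2}=o(n^{2/3}).
\]

\noindent\textbf{Part 2: equal or adjacent blocks.}
We have
\[
\sum_{|j-l|\le1}D_jD_l\le3\sum_jD_j^2\le3\sum_j\big(Z_0(I_j)^2+Z_k(I_j)^2\big).
\]
For any $x$, the Cauchy--Schwarz inequality and Lemma \ref{lem:mom} give, for large $n$,
\[
\E\sum_jZ_x(I_j)^2\le\big\|\max_jZ_x(I_j)\big\|_2\,\|Z_x(\ii0n)\|_2\le\Big(\sum_j\E Z_x(I_j)^4\Big)^{1/4}Cn^{1/3}\le CN^{-1/12}n^{2/3}.
\]

Together, the two parts show that $\limsup n^{-2/3}\sum_{j,l}\E[D_jD_l]\le CN^{-1/12}$, with $C$ independent of $N$. Let $N\to\infty$.
\end{proof}

\section{Stability under a translation of the weights}\label{sec:shift}

This section proves Proposition \ref{prop:shift}. Throughout, $\epsilon$ is fixed and $m$ is large.

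\subsection{The crossing point and the switch points}
Let $G$ be as in \eqref{eq:G}, and put $F(x)=T_{\boo,\pt xm}-\omega_{\pt xm}$ for $|x|\le m$. Take a vertex $q$ common to all $\Gamma_{\pt xm}$ with $|x|\le m$. It lies on $\Gamma_\boo$, and the best path from $\boo$ to $q$ through $\pt xm$ has weight $F(x)+G(x)+T_{\pt0m,q}$. For the field \eqref{eq:shift} we have $F'=F$ and $G'(x)=G(x-k)-G(-k)$. Hence, over $|x|\le m$,
\begin{equation}\label{eq:argmax}
X(m)\text{ maximizes }F(x)+G(x),\qquad X'(m)\text{ maximizes }F(x)+G(x-k).
\end{equation}
Both paths can be read off from geodesics of the original field:
\begin{equation}\label{eq:paths}
\begin{aligned}
X(i)&=\Gamma_{\boo,\pt{X(m)}m}(i),& X'(i)&=\Gamma_{\boo,\pt{X'(m)}m}(i),&&i\le m,\\
X(i)&=\Gamma_{\pt{X(m)}m}(i),& X'(i)&=\Gamma_{\pt{X'(m)-k}m}(i)+k,&&i\ge m.
\end{aligned}
\end{equation}
The first line uses that a finite geodesic does not depend on the weight of its last vertex.

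Fix $K\ge1$, and set $b=\lfloor K\sigma_m\rfloor$ and $r=\lfloor\epsilon m/3\rfloor$. For $|x|\le b$ let
\[
P^-(x)=\Gamma_{\boo,\pt xm}(m-r),\qquad P^+(x)=\Gamma_{\pt xm}(m+r).
\]
The two sets of \emph{switch points}, to which we add the ends of the window, are
\[
S^\pm=\{-b,b\}\cup\{x\in\ii{-b}{b-1}:P^\pm(x)\ne P^\pm(x+1)\}.
\]
The pair $(F,S^-)$ is a function of the weights below $\LL_m$, and $(G,S^+)$ is a function of the remaining weights. The two pairs are therefore independent.

\begin{lemma}\label{lem:switch}
For fixed $K$ and $\epsilon$, the cardinalities $|S^-|$ and $|S^+|$ are tight as $m\to\infty$.
\end{lemma}

\begin{proof}
By ordering, $P^\pm$ is non-decreasing, so it suffices to bound the number of its values. Let $\delta>0$. The geodesics defining $P^-$ lie between the two with $x=\pm b$. Apply Lemma \ref{lem:tf} to these two. We get $K'$, independent of $m$, such that with probability at least $1-\delta$ all the geodesics have positions in $[-K'r^{2/3},K'r^{2/3}]$ at times $m-3r$ and $m$. Between these times they then lie in a translate of $\cH_{r,K'}$. By Lemma \ref{lem:few} with $i=2r$ and Markov's inequality, $P^-$ takes at most $C_{K'}/\delta$ values with probability at least $1-2\delta$.

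For $P^+$, argue in the same way with the times $m$ and $m+3r$, and with $i=r$. The two extreme geodesics are now distributed as translates of $\Gamma_\boo$, so Theorem \ref{thm:geo} controls their positions.
\end{proof}

\subsection{The maximizer avoids the switch points}

\begin{lemma}\label{lem:lil}
Let $f$ and $g$ be independent and locally Brownian. Let $A^-,A^+\subset\R$ be random finite sets, with $A^-$ independent of $g$ and $A^+$ independent of $f$. Almost surely, $f+g$ has at most one maximizer on $\R$, and no point of $A^-\cup A^+$ is a maximizer.
\end{lemma}

\begin{proof}
For a function $\varphi$ and a point $x$, write
\[
\lambda(\varphi,x)=\limsup_{y\downarrow0}\frac{\varphi(x+y)-\varphi(x)}{\sqrt{2y\log\log(1/y)}}.
\]
For each fixed $x$, the law of the iterated logarithm gives $\lambda(f,x)=\lambda(g,x)=\sqrt2$ almost surely. By independence, almost surely $\lambda(f,x)=\sqrt2$ for all $x\in A^+$, and $\lambda(g,x)=\sqrt2$ for all $x\in A^-$.

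It thus suffices to show, for each $R\in\N$, that almost surely $f+g$ has a unique maximizer $\tau$ on $[-R,R]$, that $\tau<R$, and that
\begin{equation}\label{eq:slow}
\lambda(f,\tau)\le1,\qquad\lambda(g,\tau)\le1 .
\end{equation}
This event depends only on the increments of $f$ and $g$ on $[-R,R]$. By absolute continuity, we may take $f$ and $g$ to be independent Brownian motions of variance $2$. Then $u=(f+g)/2$ and $v=(f-g)/2$ are independent standard Brownian motions. The maximizer $\tau$ of $u$ is almost surely unique and less than $R$. It is independent of $v$, so $\lambda(v,\tau)=\lambda(-v,\tau)=1$ almost surely. Since $u(\tau+y)\le u(\tau)$ for small $y>0$, the identities $f=u+v$ and $g=u-v$ give \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Let $J$ be the smallest real interval containing $X(m)$, $X'(m)$ and $X'(m)-k$. Let $\cG$ be the event that $J\subset(-b,b)$ and $J\cap(S^-\cup S^+)=\emptyset$. On $\cG$, both $P^-$ and $P^+$ are constant on $J\cap\Z$. By \eqref{eq:paths}, the paths $X$ and $X'$ then meet at time $m-r$, and so agree before it. Likewise $X$ and $X'-k$ meet at time $m+r$, and so agree after it. Thus $\cG\subset\cE$. As $K$ is arbitrary, it is enough to prove that
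\begin{equation}\label{eq:goal}
\liminf\PP[\cG]\ge\PP[|\pi(1)|<K].
\end{equation}

Using linear interpolation, and extending $F$ by constants outside $[-m,m]$, set
\[
f_m(y)=2^{-4/3}m^{-1/3}(F(\sigma_my)-4m),\qquad g_m(y)=2^{-4/3}m^{-1/3}G(\sigma_my).
\]
The largest of $O(m^{2/3})$ weights is $O(\log m)$ in probability, so Theorem \ref{thm:airy} shows that $f_m$ converges weakly to the parabolic Airy$_2$ process. The steps of $G$ are centred with variance $8$, by Lemma \ref{lem:bus}. By Donsker's theorem, $g_m$ converges weakly to a two-sided Brownian motion of variance $2$. The variables $X(m)/\sigma_m$ and $X'(m)/\sigma_m$ both converge in law to $\pi(1)$. Finally, the sets $S^\pm/\sigma_m$ belong to the space of non-empty closed subsets of $[-K,K]$, which is compact in the Hausdorff metric.

Start with a subsequence that realizes the limit inferior in \eqref{eq:goal}. By tightness and Skorokhod's representation, we may assume that along a further subsequence, almost surely,
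\[
\Big(f_m,\ g_m,\ \frac{S^-}{\sigma_m},\ \frac{S^+}{\sigma_m},\ \frac{X(m)}{\sigma_m},\ \frac{X'(m)}{\sigma_m}\Big)\longrightarrow(f,g,A^-,A^+,\xi,\xi').
\]
Both $\cG$ and \eqref{eq:argmax} are expressed in terms of the tuple on the left. The limit has three properties.
\begin{enumerate}
\item The functions $f$ and $g$ are locally Brownian, and $(f,A^-)$ is independent of $(g,A^+)$.
\item The sets $A^\pm$ are almost surely finite. This follows from Lemma \ref{lem:switch}, because for each $M$ the sets with at most $M$ points form a closed family.
\item Both $\xi$ and $\xi'$ maximize $f+g$ on $\R$. This follows from \eqref{eq:argmax}, locally uniform convergence, and $k/\sigma_m\to0$.
\end{enumerate}
By Lemma \ref{lem:lil}, almost surely $\xi=\xi'$, and this point is at positive distance from $A^-\cup A^+$. The interval $J/\sigma_m$ shrinks to $\xi$. So almost surely on $\{|\xi|<K\}$, the event $\cG$ holds for all large $m$ in the subsequence. Since $\xi$ has the law of $\pi(1)$, Fatou's lemma gives \eqref{eq:goal}.
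\end{proof}

\appendix
\section{Moments of the occupation time}\label{sec:mom}

It remains to prove Lemma \ref{lem:mom}. For a finite interval $I\subset\Z$, let $W(I)$ be the maximum, over all finite geodesics $\gamma$, of $|\{i\in I:(i,i)\in\gamma\}|$. A sub-path of a geodesic is a geodesic, so we may restrict the maximum to geodesics from $(a,a)$ to $(a',a')$ with $a,a'\in I$. In particular $W(I)$ depends only on the weights in $I\times I$, and its law depends only on $|I|$. Also, $W$ is increasing in $I$, is subadditive over adjacent intervals, and equals $1$ on singletons.

Put $W_n=W(\ii1n)$, and let $\mu(n)$ be the least positive integer with $\PP[W_n\ge\mu(n)]\le1/2$. This is a non-decreasing function of $n$.

\begin{lemma}\label{lem:tail}
For all $n,j\in\N$ we have $\PP[W_n\ge j\mu(n)]\le2^{-j}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(n)$. The sequence $W_t$ starts at $W_1=1$ and has increments $0$ or $1$. Let $\tau$ be the first $t$ with $W_t=\mu$, so that $\PP[\tau\le n]\le1/2$. If $W_n\ge(j+1)\mu$, then $\tau\le n$, and $W(\ii{\tau+1}{\tau+n})\ge j\mu$ by subadditivity. The event $\{\tau=t\}$ depends on the weights in $\ii1t^2$, and so is independent of $W(\ii{t+1}{t+n})$. Summing over $t\le n$ gives
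\[
\PP[W_n\ge(j+1)\mu]\le\tfrac12\,\PP[W_n\ge j\mu],
\]
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:median}
There is a constant $C$ such that $\mu(n)\le Cn^{1/3}$ for all $n$.
\end{lemma}

\begin{proof}
Set $N=2^{21}$, let $n$ be large, and split $\ii1{Nn}$ into the blocks $I_s=\ii{(s-1)n+1}{sn}$, $1\le s\le N$. We use three estimates.

\medskip\noindent\textbf{Estimate 1: single blocks.}
By Lemma \ref{lem:tail}, with probability at least $1-N2^{-23}=3/4$ we have $W(I_s)<23\mu(n)$ for every $s$.

\medskip\noindent\textbf{Estimate 2: transversal fluctuation.}
Let $y=\lfloor Kn^{2/3}/2\rfloor$, and consider the two geodesics from $\pt{\pm y}0$ to $\pt{\pm y}{Nn}$. By Lemma \ref{lem:tf} we can fix $K$ such that, with probability at least $7/8$, their positions stay in $(0,2y)$ and $(-2y,0)$ respectively. By ordering, every geodesic from $(a,a)$ to $(a',a')$ with $a,a'\in\ii1{Nn}$ then has all its positions in $[-Kn^{2/3},Kn^{2/3}]$.

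\medskip\noindent\textbf{Estimate 3: middle blocks.}
Let $i\in\ii n{2n}$. For $|x|\le n^{2/3}$, translation invariance gives
\[
\PP[\pt0i\in\cH_{n,K}]\le\PP[\pt xi\in\cH_{n,K+1}].
\]
Summing over these $x$ and using Lemma \ref{lem:few}, we get $\PP[\pt0i\in\cH_{n,K}]\le C_{K+1}n^{-2/3}$. Let $V_s$ count the $i\in I_s$ for which $(i,i)$ lies in the translate of $\cH_{n,K}$ that runs from time $(s-2)n$ to time $(s+1)n$. Then $\E V_s\le C_{K+1}n^{1/3}$. With $B=8NC_{K+1}$, it follows that $\sum_sV_s\le Bn^{1/3}$ with probability at least $7/8$.

\medskip
The three events hold together with probability at least $1/2$. Assume that they do, and take a geodesic from $(a,a)$ to $(a',a')$ with $a\in I_u$ and $a'\in I_v$. If $u+2\le s\le v-2$, this geodesic meets both $\LL_{(s-2)n}$ and $\LL_{(s+1)n}$. By Estimate 2, its visits to the diagonal during $I_s$ are then counted by $V_s$. At most four other blocks contain visits, and Estimate 1 applies to those. Hence $W_{Nn}<92\mu(n)+Bn^{1/3}$, and we conclude that
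\[
\mu(Nn)\le92\,\mu(n)+Bn^{1/3}+1
\]
for all large $n$. Since $92<128=N^{1/3}$, the sequence $\mu(N^j)/128^j$ is bounded. The monotonicity of $\mu$ extends the bound to all $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
The count $Z_x(I)$ is at most the variable $W(I)$ computed in the translated field $\{\omega_{p+(x,-x)}\}_{p\in\Z^2}$, which has the law of $W_{|I|}$. By Lemmas \ref{lem:tail} and \ref{lem:median}, $\|W_n\|_4\le C\mu(n)\le Cn^{1/3}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGZ} R.~Basu, S.~Ganguly and L.~Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. \emph{Comm. Math. Phys.} 383 (2021). arXiv:1912.04891.
\bibitem{BHS} R.~Basu, C.~Hoffman and A.~Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. \emph{Comm. Math. Phys.} 389 (2022). arXiv:1811.04908.
\bibitem{BSS} O.~Busani, T.~Sepp\"al\"ainen and E.~Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. arXiv:2203.13242.
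\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014).
\bibitem{Cou} D.~Coupier. Multiple geodesics with the same direction. \emph{Electron. Commun. Probab.} 16 (2011).
\bibitem{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022). arXiv:1812.00309.
\bibitem{DSV} D.~Dauvergne, S.~Sarkar and B.~Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.} 50 (2022). arXiv:2010.12994.
\bibitem{DV} D.~Dauvergne and B.~Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08223.
\bibitem{FP} P.~A.~Ferrari and L.~P.~R.~Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005).
\bibitem{GZa} S.~Ganguly and L.~Zhang. Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times. arXiv:2204.01674.
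\bibitem{GZb} S.~Ganguly and L.~Zhang. Discrete geodesic local time converges under KPZ scaling. arXiv:2212.09707.
\bibitem{Kha} R.~Z.~Khas'minskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{Kni} F.~B.~Knight. Random walks and a sojourn density process of Brownian motion. \emph{Trans. Amer. Math. Soc.} 109 (1963).
\bibitem{RV} M.~Rahman and B.~Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.
\bibitem{SSZ} S.~Sarkar, A.~Sly and L.~Zhang. Infinite order phase transition in the slow bond TASEP. arXiv:2109.04563.
\bibitem{Sep} T.~Sepp\"al\"ainen. Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).
\end{thebibliography}

\end{document}
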